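# The Casimir energy of the sine-Gordon model with two independent boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the Casimir energy of the massive sine-Gordon model on an interval through the classical sinh-Gordon equation on a flat polygon, with integrable boundary conditions on its sides. No constraint relates the left and right boundaries. The construction applies at every coupling and volume, on an explicit open subset of the five-dimensional space of boundary parameters. We prove that the classical problem has exactly one solution, and that a Stokes multiplier of its Lax pair solves the functional equations of the open XXZ chain in the continuum limit. Identifying this solution with the vacuum requires the kind of uniqueness assumption that is customary in the ODE/IM correspondence.

## 1 Introduction

The sine-Gordon model on an interval, with the integrable boundary interactions of Ghoshal and Zamolodchikov [2], has five boundary parameters. Its ground-state energy was first obtained for Dirichlet boundaries [3] and at special couplings [4]. Ahn and Nepomechie [1] derived a nonlinear integral equation for general coupling, which was extended to excited states in [5]. Their equation holds only when the boundary parameters satisfy two real constraints. It was solved by iteration, with an undetermined domain of convergence.

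The underlying XXZ chain has since been diagonalized without constraints [6], and its boundary energy is known [7]. Finite-size equations off the constraint have been found for special boundary parameters or couplings [4, 8] and for the isotropic chain [9]. We know of no published solution for the massive model with general coupling and independent boundaries.

Here we remove both constraints on an open set of parameters, by extending the massive ODE/IM correspondence [10] of Lukyanov and Zamolodchikov [11] from the circle to the interval. The Lax pair, the corner singularities and the WKB method are taken from [11]. The classical boundary conditions and their reflection matrix are also known [2, 12, 13]. The new point is that these classical boundary conditions, imposed on one half of the cone of [11], encode two independent *quantum* boundaries. The result is the formula (3.18).

Existence and uniqueness for the classical problem, the functional equations, and the infrared limit are proved below. We do not prove that the lattice vacuum converges to our solution. The assumption that replaces this step is stated at the end of Section 2.

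Section 2 derives the functional equations from the spin chain. Section 3 solves them, extracts the Casimir energy, and tests it in four ways. Section 4 discusses what remains open.

## 2 The open XXZ quantum spin chain

We take an even number $N$ of spins, with Hamiltonian

$$H=\frac12\sum_{n=1}^{N-1}\left(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\cos\mu\,\sigma^z_n\sigma^z_{n+1}\right)+\vec h_-\cdot\vec\sigma_1+\vec h_+\cdot\vec\sigma_N ,$$

$$\vec h_\pm=\pm\frac{\sin\mu}{2\sin\mu a_\pm\cosh\mu b_\pm}\left(\cos\omega_\pm,\ -\sin\omega_\pm,\ -\cos\mu a_\pm\sinh\mu b_\pm\right).$$

Set $\nu=\pi/\mu>1$ and $\omega=\omega_--\omega_+$. Our $a_-$ and $b_-$ are the negatives of those in [1]. Up to sign conventions, the sine-Gordon parameters are [1, 5]

$$\lambda=\frac{8\pi}{\beta^2}-1=\frac1{\nu-1},\qquad \eta_\pm=\frac\pi2(\lambda+1)-\pi\lambda a_\pm,\qquad \vartheta_\pm=\pi\lambda b_\pm,\qquad \gamma=(\lambda+1)\omega ,$$

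where $\gamma$ is the difference of the phases in the two boundary $S$ matrices. The constraints of [1] read

$$b_+=b_-,\qquad \omega/\mu=\pm(a_+-a_-)+k,\quad k\ \text{odd}. \tag{2.1}$$

We do not impose them. We require only

$$a_\pm>0,\qquad a_++a_-<1,\qquad b_\pm\in\mathbb R,\qquad 0<\gamma<\pi . \tag{2.2}$$

The conditions on $a_\pm$ say that $\eta_\pm<\pi(\lambda+1)/2$ and $\eta_++\eta_->\pi$.

### 2.1 Functional relations

The light-cone lattice has inhomogeneities $\pm\Theta/\nu$. Let $T_N(\theta)$ be an eigenvalue of the transfer matrix of [6] at $u=\theta/\nu-i\mu/2$, multiplied by $-\frac14\sinh^{2N}(i\mu)$. We write $f^\pm(\theta)=f(\theta\pm i\pi/2)$ and

$$\Phi(\theta)=\left[\sinh\frac{\theta-\Theta}{\nu}\sinh\frac{\theta+\Theta}\nu\right]^N .$$

According to Section 4.1 of [6], $T_N$ is an even trigonometric polynomial of period $i\pi\nu$, and

$$T_N(\tfrac{i\pi}2)=v_1\Phi(i\pi),\qquad T_N(\tfrac{i\pi(\nu+1)}2)=v_2\Phi(i\pi+\tfrac{i\pi\nu}2),\qquad T_N\sim 2\cos\omega\,\big(\tfrac12e^{\theta/\nu}\big)^{2N+4}\ \ (\theta\to\infty), \tag{2.3}$$

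$$v_1=2\cos\mu\prod_\pm\sin\mu a_\pm\cosh\mu b_\pm,\qquad v_2=-2\cos\mu\prod_\pm\cos\mu a_\pm\sinh\mu b_\pm .$$

The confluent limit of the operator identity in [6] shows that $T_N^+T_N^--d_N$ vanishes to order $N$ at $\theta=\pm\Theta$. Here $d_N(\theta)=d(\theta)\Phi(\theta+i\pi)\Phi(\theta-i\pi)$, with

$$d(\theta)=\frac{\sinh\frac{2\theta+2\pi i}\nu\sinh\frac{2\theta-2\pi i}\nu}{\sinh\frac{2\theta+i\pi}\nu\sinh\frac{2\theta-i\pi}\nu}\prod_\pm\sinh\tfrac{\theta+i\pi a_\pm}\nu\sinh\tfrac{\theta-i\pi a_\pm}\nu\cosh\tfrac{\theta+\pi b_\pm}\nu\cosh\tfrac{\theta-\pi b_\pm}\nu .$$

Note that $d(0)=v_1^2$ and $d(i\pi\nu/2)=v_2^2$.

For rational $\nu=p/q$, this vanishing condition has a form that does not involve $N$. It is a version of the root-of-unity relation of [14]. Define

$$\Pi(\theta)=\prod_{j=p-1}^{0}\begin{pmatrix}T_N(\theta+ij\pi)&-d_N^-(\theta+ij\pi)\\1&0\end{pmatrix},\qquad \mathcal R_N=\frac{(\operatorname{tr}\Pi)^2}{\det\Pi}. \tag{2.4}$$

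The trace is a sum over dimer configurations on a cycle of $p$ sites, with weight $T_N$ for an empty site and $-d_N$ for an occupied bond. When a bond approaches $\pm\Theta$, the adjacent bonds have weight $O(\Phi)$. All terms in which those bonds are unoccupied contain the factor $T_N^+T_N^--d_N=O(\Phi)$. The bulk zeros of $\det\Pi$ therefore cancel in $\mathcal R_N$.

Thus $\mathcal R_N$ is a rational function of $e^{2q\theta}$. Its poles come from the zeros and poles of $d$, and their orders are bounded independently of $N$. By (2.3), it tends to $4\cos^2p\omega$ at infinity.

### 2.2 Continuum limit

The continuum limit is $N,\Theta\to\infty$ with $r=mR=2Ne^{-\Theta}$ fixed, where $m$ is the soliton mass and $R$ the length [1]. We use

$$\tau=\theta+\tfrac{i\pi\nu}2,\qquad \theta'=-\theta-i\pi\nu ,$$

so that $\theta\to\theta'$ is the reflection $\tau\to-\tau$.

All scalar factors are built from the even function

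$$\ln 2g(\theta;\phi)=\int_0^\infty\frac{dk}k\left[\frac2{\pi\nu k}-\frac{\cos k\theta\,\cosh k\phi}{\sinh\frac{\pi\nu k}2\cosh\frac{\pi k}2}\right].$$

It is analytic and nonzero for $|\mathrm{Im}\,\theta|+|\mathrm{Re}\,\phi|<\pi(\nu+1)/2$ and continues meromorphically. For $\phi>0$ its nearest zeros are simple and lie at $\pm i(\pi(\nu+1)/2-\phi)$. Elementary Fourier integrals give

$$g^+g^-=\cosh\frac{\theta+i\phi}\nu\cosh\frac{\theta-i\phi}\nu,\qquad \frac{g(\theta+i\pi\nu/2)}{g(\theta-i\pi\nu/2)}=\frac{\cos\phi+i\sinh\theta}{\cos\phi-i\sinh\theta}. \tag{2.5}$$

With $\phi_0=\pi-\pi\nu/2$, let

$$Z_N=e^{2r\cot(\pi\nu/2)\cosh\theta}\,[g(\theta-\Theta;\phi_0)\,g(\theta+\Theta;\phi_0)]^N .$$

By (2.5), $Z_N^+Z_N^-=\Phi(\theta+i\pi)\Phi(\theta-i\pi)$, and $Z_N(\theta')/Z_N(\theta)\to1$ in the continuum limit. Also, $Z_N$ is even and is positive on the imaginary axis. Hence any locally uniform limit $T$ of $T_N/Z_N$ has the following properties.

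* **(F1)** $T$ is entire, even and $i\pi\nu$-periodic.
* **(F2)** $T(i\pi/2)=v_1$ and $T(i\pi(\nu+1)/2)=v_2$.
* **(F3)** For $\nu=p/q$, the function $\mathcal R$ formed from $T$ and $d$ as in (2.4) tends to $4\cos^2p\omega$ as $\mathrm{Re}\,\theta\to\infty$.

Property (F3) survives the limit because the $\mathcal R_N$ have a common denominator and a common value at infinity. We exclude even integer $\nu$ whenever $T$ itself is used. The function $t$ below and the final formula are regular there.

Next we write $T=Zt$, where

$$Z=-e^{-2r\cot(\pi\nu/2)\cosh\theta}\,G(\tau;\pi a_+,\pi a_-)\,G(\theta;i\pi b_+,i\pi b_-),\qquad G(\theta;\phi,\phi')=\frac{g(\theta;\phi)g(\theta;\phi')g(\theta;\pi)}{g(\theta;\pi/2)} .$$

Equations (2.5) imply

$$Z^+Z^-=d,\qquad \frac{Z(\theta)}{Z(-\theta)}=-\frac{k_1(\theta)}{k_1(-\theta)},\qquad \frac{Z(\theta)}{Z(\theta')}=-\frac{k_2(\tau)}{k_2(-\tau)}, \tag{2.6}$$

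with

$$k_1(\theta)=\frac{\cosh\theta}{1+i\sinh\theta}\prod_\pm(\cos\pi a_\pm+i\sinh\theta),\qquad k_2(\tau)=\frac{e^{2ir\cos(\pi\nu/2)\sinh\tau}\cosh\tau}{1-i\sinh\tau}\prod_\pm(\cosh\pi b_\pm-i\sinh\tau). \tag{2.7}$$

Up to a constant, the lattice energy in [1] is $\frac{iN}{2R}\partial_\theta\ln T_N$ at $\theta=\Theta+i\pi/2$. A term $-(4E/m)e^{-\theta}$ in $\ln T$ contributes exactly $E$ to this expression. Keeping only finite rapidities, as in [1], we read off the continuum energy from this term.

Define

$$C_0=\sum_\pm\sin\pi a_\pm-1,\qquad C_1=\sum_\pm\cos\pi a_\pm-1,\qquad C_2=\sum_\pm\cosh\pi b_\pm-1 .$$

The pole at $k=i$ in the integral for $g$ shows that the coefficient of $e^{-\theta}$ in $\ln Z$ is

$$-r\cot\tfrac{\pi\nu}2+2C_1\left(\cot\tfrac{\pi\nu}2-i\right)+2C_2/\sin\tfrac{\pi\nu}2 .$$

The known bulk and boundary energies [1, 15] are

$$E_{bulk}=\tfrac14m^2R\cot\tfrac{\pi\nu}2,\qquad E_{boundary}=-\tfrac m2\left[C_0+C_1\cot\tfrac{\pi\nu}2+C_2/\sin\tfrac{\pi\nu}2\right].$$

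Subtracting them leaves the asymptotic condition for the vacuum.

* **(F4)** As $\theta\to+\infty$, $\ t=1+\left(2C_0+2iC_1-4E_{Casimir}/m\right)e^{-\theta}+O(e^{-2\theta})$.

**Assumption.** The lattice vacuum has a continuum limit that obeys (F4). It is the only solution of (F1)–(F4) that is continuous in $\nu$ and $R$, has $E_{Casimir}\to0$ as $R\to\infty$, and has the free-boson value [5]

$$c_{UV}=1-\frac{6(\nu-1)\gamma^2}{\pi^2\nu} \tag{2.8}$$

of $-24RE_{Casimir}/\pi$ as $R\to0$. The last requirement fixes the branch of $\omega$, which (F3) leaves open.

## 3 The sine-Gordon model with two boundaries

Let $\Omega$ be the flat surface obtained by gluing the quadrant $0\le\arg w\le\pi/2$ to the sector $\pi/2\le\arg(w+ir)\le\pi\nu/2$ along the positive imaginary axis. Its boundary has three sides:

* the positive real axis $\Gamma_1$;
* the segment $\Gamma_0$ from $w_*=-ir$ to $0$;
* the ray $\Gamma_2$ that leaves $w_*$ in the direction $\pi\nu/2$.

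The interior angles are $3\pi/2$ at $0$ and $\pi(\nu-1)/2$ at $w_*$. With $\partial_n$ the outward normal derivative, we consider real solutions of

$$\Delta u=2\sinh2u\ \ \text{in }\Omega,\qquad \partial_nu=-Ae^u+Be^{-u}\ \ \text{on }\partial\Omega . \tag{3.1}$$

The pair $(A,B)$ is $(A_1,B_1)$ on $\Gamma_1$, $(A_1,-B_1)$ on $\Gamma_0$, and $(A_2,B_2)$ on $\Gamma_2$, where

$$A_1=\cos\pi(a_+-a_-),\quad B_1=\cos\pi(a_++a_-),\quad A_2=\cosh\pi(b_+-b_-),\quad B_2=\cosh\pi(b_++b_-). \tag{3.2}$$

The solution must be bounded away from the corners. Near them,

$$u=-\tfrac13\ln|w|+O(1),\qquad u=2l\ln|w-w_*|+O(1),\qquad l=\frac\gamma\pi-\frac12 . \tag{3.3}$$

In the region (2.2) we have $-1<A_1\le1$, $|B_1|<1$, $A_2,B_2\ge1$ and $|l|<\frac12$.

### 3.1 Linear problem

The bulk equation is the compatibility condition of

$$\partial_w\psi=\tfrac12\left[-u_w\sigma_3+e^\theta(\sigma^+e^u+\sigma^-e^{-u})\right]\psi,\qquad \partial_{\bar w}\psi=\tfrac12\left[u_{\bar w}\sigma_3+e^{-\theta}(\sigma^-e^u+\sigma^+e^{-u})\right]\psi . \tag{3.4}$$

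If $\psi$ is a solution at $\theta$, then $\sigma_3\psi$ is a solution at $\theta\pm i\pi$, and $\sigma_1\bar\psi$ is a solution at $-\bar\theta$.

Along a side of direction $\delta$ with $\Omega$ on its left, (3.4) becomes $\psi'=L(\xi)\psi$. Here $\xi=\theta+i\delta$ and

$$L(\xi)=-\tfrac i2\partial_nu\,\sigma_3+\cosh(\xi+u)\sigma^++\cosh(\xi-u)\sigma^- .$$

Direct multiplication shows that the boundary condition is equivalent to $KL(\xi)=L(-\xi)K$, with

$$K(\xi;A,B)=\frac12\begin{pmatrix}Ae^\xi+Be^{-\xi}&-i\sinh2\xi\\-i\sinh2\xi&Ae^{-\xi}+Be^\xi\end{pmatrix}.$$

The reflection $\theta\to-\theta$ is therefore implemented on $\Gamma_1$ by $K_1(\theta)=K(\theta;A_1,B_1)$. On $\Gamma_0$ it is implemented by

$$\tilde K_1(\theta)=-i\sigma_3K(\theta+\tfrac{i\pi}2;A_1,-B_1)=e^{i\pi\sigma_3/4}K_1(\theta)e^{-i\pi\sigma_3/4}. \tag{3.5}$$

On $\Gamma_2$ the domain lies to the right, and $\theta\to\theta'$ is implemented by $K_2(\tau)=\sigma_3K(\tau;A_2,B_2)\sigma_3$.

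Near a corner where $u\simeq2l\ln|w|$, the functions $e^{\pm u}$ are integrable along rays. Turning counterclockwise through an angle $\varphi$ on a vanishingly small arc multiplies $\psi$ by $e^{-il\varphi\sigma_3}$. The passage from $\Gamma_1$ to $\Gamma_0$ is thus $e^{i\pi\sigma_3/4}$. By (3.5), the reflections on these two sides are one and the same, which is the reason for the sign change of $B_1$. The passage from $\Gamma_0$ to $\Gamma_2$ is

$$D=e^{-i\pi l(\nu-1)\sigma_3/2}.$$

### 3.2 Existence and uniqueness

One boundary coefficient generally has the wrong sign for the maximum principle, so some care is needed.

**Barriers.** Let $h$ equal the logarithms in (3.3) near the corners, cut off radially within small discs. Put $h_\pm=\max(\pm h,0)$, and let $\varrho_\pm$ be the distance to $\Gamma_0\cup\Gamma_1$ in the metric $e^{2h_\pm}|dw|^2$. In this metric the sides are geodesics and the curvature is bounded. The Laplacian of $\varrho_\pm$ is therefore bounded below in a thin collar.

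Choose $\kappa<1$ and $\epsilon<\pi/2$ with $\kappa\sin\epsilon>\max(-A_1,|B_1|)$, and set

$$V_\pm=h_\pm+s-\ln\cos\max(\epsilon-\kappa e^s\varrho_\pm,\,0).$$

For large $s$,

$$\Delta V_\pm\le\big(\kappa^2+O(e^{-s})\big)e^{2V_\pm}<2\sinh2V_\pm .$$

Moreover, $\partial_nV_\pm=\kappa\sin\epsilon\,e^{V_\pm}$ on $\Gamma_0\cup\Gamma_1$, and $|\partial_nV_\pm|\le\kappa e^{V_\pm}$ on $\Gamma_2$. Thus $V_+$ is a strict supersolution and $-V_-$ is a strict subsolution. At each corner, $V_\pm$ is at least as singular as $\pm h$.

The functions $e^{2V_\pm}$ in the bulk, and $e^{V_\pm}$ on the boundary, are locally in $L^{1+\varepsilon}$. The sub- and supersolution method on an exhaustion of $\Omega$ then gives a solution with $u-h$ bounded and continuous. Conversely, any solution lies between $-V_-$ and $V_+$ for sufficiently large $s$. Lowering $s$, the strong maximum principle excludes a first contact. This gives a bound common to all solutions, which can be taken uniform for $r\ge1$.

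**Behavior at infinity.** Since $\Delta|u|\ge4|u|$, both $u$ and $\nabla u$ decay exponentially with the distance to $\partial\Omega$. Translates of $u$ along an infinite side converge, along subsequences, to bounded solutions on a half-plane $y>0$.

We compare such a limit with the one-dimensional layers [16]

$$\tanh\frac{u_c}2=e^{-2y}\tanh\frac c2,\qquad \partial_yu_c=-2\sinh u_c .$$

If $c$ is the supremum of $u$ on $y=0$, then $u\le u_c$. After a further translation the supremum is attained. Comparing normal derivatives at that point gives $(1+A)e^c\le(1+B)e^{-c}$. The infimum obeys the opposite inequality. The limit is therefore the layer with

$$e^{2c}=\frac{1+B}{1+A}. \tag{3.6}$$

**Stability.** Take $\theta=-i\alpha$ with $\alpha$ real, and a nonzero solution of (3.4) with $\psi_2=-\bar\psi_1$. Then $J=|\psi_1|^2$ is positive, and (3.4) gives $\Delta J=4\cosh(2u)J$. We claim that $\alpha$ and $\psi$ can be chosen so that

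$$W\equiv\partial_n\ln J+Ae^u+Be^{-u}\ge0\quad\text{on }\partial\Omega .$$

On $\Gamma_2$ this is automatic, because $|\nabla\ln J|\le e^u+e^{-u}$.

Write $-\psi_1/\psi_2=e^{i\varphi}$ on $\Gamma_1$ and $-\psi_1/\psi_2=ie^{i\varphi}$ on $\Gamma_0$, so that $\varphi$ is continuous at $w=0$. With $X=A_1+\sin(\varphi+\alpha)$ and $Y=B_1-\sin(\varphi-\alpha)$, equations (3.1) and (3.4) give

$$\varphi'=e^uX\mp e^{-u}Y,\qquad W=e^uX\pm e^{-u}Y. \tag{3.7}$$

The upper signs hold on $\Gamma_1$ and the lower signs on $\Gamma_0$. The boundary is oriented away from $w_*$.

Let $\varphi_*$ be a zero at which $Y$ increases. It separates an interval with $Y\le0$ from an interval with $Y\ge0$, of total length $2\pi$. Choose $\alpha$ so that an interval $I$ on which $X\ge0$, with $X=0$ at both ends, lies in their union and contains $\varphi_*$ in its interior. Choose $\psi$ so that $\varphi=\varphi_*$ at $w=0$.

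The signs in (3.7) at $\varphi_*$ and at the ends of $I$ show that $\varphi$ stays in the part $Y\ge0$ of $I$ along $\Gamma_1$. Going back along $\Gamma_0$, it stays in the part $Y\le0$. Hence $W\ge0$, with strict inequality near $w=0$.

The quadratic form of the linearized problem is consequently

$$\int_\Omega\big(|\nabla f|^2+4\cosh(2u)f^2\big)+\int_{\partial\Omega}(Ae^u+Be^{-u})f^2=\int_\Omega J^2|\nabla(f/J)|^2+\int_{\partial\Omega}Wf^2>0 .$$

It is also coercive outside a compact set, since $\partial_cu_c$ is a positive strict supersolution for each limiting layer. The linearized problem is therefore invertible at every solution.

**Uniqueness.** The bounds and limits above make the set of solutions compact, locally uniformly in $(A_1,B_1)$. By the implicit function theorem, the number of solutions is constant along the segment from $(A_1,B_1)$ to $(1,0)$. At $(1,0)$ all nonlinearities are monotone, and the maximum principle allows only one solution.

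We conclude that *the problem (3.1)–(3.3) has exactly one solution for every $\nu>1$, every $r>0$, and all parameters in (2.2).*

### 3.3 The transfer matrix

For $0<\delta<\pi\nu/2$ and $|\mathrm{Im}\,\theta+\delta|\le\pi/2$, let $\Xi(\theta)$ be the solution of (3.4) with

$$\Xi\simeq\begin{pmatrix}1\\-1\end{pmatrix}e^{-\frac12(e^\theta w+e^{-\theta}\bar w)}\qquad\text{as }w\to\infty\text{ in the direction }\delta .$$

The exponential decay of $u$ makes the corresponding Volterra equation convergent and the solution independent of $\delta$. So $\Xi$ is holomorphic for $-\pi(\nu+1)/2<\mathrm{Im}\,\theta<\pi/2$. Evaluating the Wronskian in the direction $\pi/2-\mathrm{Im}\,\theta$ gives

$$\det\big(\Xi(\theta),\sigma_3\Xi(\theta-i\pi)\big)=2. \tag{3.8}$$

**Reflections.** For real $\theta$, both $K_1(\theta)\Xi(\theta)$ and $\Xi(-\theta)$ are decaying solutions of the same equation along $\Gamma_1$. They are therefore proportional, and the factor can be computed at $x=\mathrm{Re}\,w\to\infty$. By dominated convergence in the Volterra equation with $\delta=\pi/2$, $\Xi$ there approaches the solution for the layer (3.6),

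$$\frac{e^{-x\cosh\theta-iy\sinh\theta}}{\cosh(\frac\theta2+\frac{i\pi}4)}\begin{pmatrix}\cosh(\frac{\theta+u_c}2+\frac{i\pi}4)\\-\cosh(\frac{\theta-u_c}2+\frac{i\pi}4)\end{pmatrix}.$$

Applying $K_1$ at $y=0$ produces exactly the function $k_1$ of (2.7).

The computation on $\Gamma_2$ is the mirror image, with $i\to-i$. It has the extra factor $e^{ir(\sinh\theta-\sinh\theta')}$, because $\Gamma_2$ starts at $w_*$. Thus

$$K_1(\theta)\Xi(\theta)=k_1(\theta)\Xi(-\theta)\ \text{ on }\Gamma_1,\qquad K_2(\tau)\Xi(\theta)=k_2(\tau)\Xi(\theta')\ \text{ on }\Gamma_2 . \tag{3.9}$$

The first relation holds on $\Gamma_0$ with $\tilde K_1$ in place of $K_1$. Together they continue $\Xi$ meromorphically to all $\theta$.

We now *define*

$$t(\theta)=\tfrac i2\det\big(\Xi(\theta+i\pi),\Xi(\theta-i\pi)\big),\qquad T=Zt. \tag{3.10}$$

By (3.8), the vector $\Psi=e^{-\theta\sigma_3/2}\Xi$ satisfies

$$\Psi(\theta+i\pi)+\Psi(\theta-i\pi)=t(\theta)\Psi(\theta). \tag{3.11}$$

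**Proof of (F1).** We have $\det K_j(\xi)=k_j(\xi)k_j(-\xi)$ and $k_j(\xi\pm i\pi)=-k_j(-\xi)$. Inserting (3.9) in (3.10) then shows that $tk_1$ is odd in $\theta$ and that $tk_2$ is odd in $\tau$. By (2.6), $T$ is invariant under both reflections. It remains to exclude poles in the strip $-\pi\nu/2\le\mathrm{Im}\,\theta\le0$.

In this strip, (3.9) allows poles of $t$ only at

$$\theta=-\tfrac{i\pi}2,\qquad \tau=\tfrac{i\pi}2,\qquad \theta=i\pi(\tfrac12-a_\pm)\ \text{ if }a_\pm\ge\tfrac12 .$$

These are precisely the zeros of $Z$, with multiplicity. The only poles of $Z$ are simple ones at $\theta=0$ and $\tau=0$. They are cancelled by the oddness of $tk_1$ and $tk_2$.

**Proof of (F2).** At $\xi=\pm i\pi/2$ the matrices $K_j$ are proportional to $\sigma_3$. The residues of $t$ therefore reduce to the Wronskian (3.8):

$$t\simeq\frac{2i\prod_\pm\tan\frac{\pi a_\pm}2}{\theta+i\pi/2},\qquad t\simeq\frac{2i\,e^{2r\cos(\pi\nu/2)}\prod_\pm\tanh\frac{\pi b_\pm}2}{\tau-i\pi/2}. \tag{3.12}$$

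Combined with the oddness of $tk_j$, these give $t^+t^-=1$ at $\theta=0$ and at $\tau=0$. Hence the squares of the two values in (F2) are $d(0)=v_1^2$ and $d(i\pi\nu/2)=v_2^2$.

By (3.12), the values themselves are explicit analytic functions of the parameters. It suffices to fix their signs for $\nu>2$ and $a_\pm<\frac12$. Approach each pole along the imaginary axis from the nearer edge of the strip. Then $Z$ is positive, and $t$ has the sign $+1$ at the first pole and $-\operatorname{sgn}(b_+b_-)$ at the second. These are the signs of $v_1$ and $v_2$.

**Proof of (F3).** Evaluate $\Xi$ at $w_*$, as a limit along $\Gamma_0$. Composing the two reflections gives $\Xi(\theta-i\pi\nu)=\mathcal M(\theta)\Xi(\theta)$, where

$$\mathcal M(\theta)=\frac{D^{-1}K_2(\frac{i\pi\nu}2-\theta)\,D\,\tilde K_1(\theta)}{k_2(\frac{i\pi\nu}2-\theta)\,k_1(\theta)}. \tag{3.13}$$

Up to a scalar, the corresponding matrix $M(\theta)$ acting on $\Psi$ is a Laurent polynomial in $e^{2\theta}$. Its leading term as $\mathrm{Re}\,\theta\to\infty$ is triangular, and the ratio of the diagonal entries is

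$$-e^{i\pi\nu}e^{2\pi il(\nu-1)}=e^{2i\nu\omega}.$$

Since $T=Zt$ and $d=Z^+Z^-$, a scalar gauge factor turns (3.11) into the recursion whose monodromy over $p$ steps is $\Pi$. The coefficients of that recursion are $i\pi\nu$-periodic, so the scalar multiplying $M$ in this gauge is $i\pi$-periodic.

A shift by $-i\pi p$ consists of $q$ shifts by $-i\pi\nu$. Thus $\Pi^{-1}$ is similar to a scalar multiple of $M(\theta-i\pi\nu(q-1))\cdots M(\theta)$. It follows that $\mathcal R\to4\cos^2q\nu\omega=4\cos^2p\omega$.

### 3.4 Casimir energy

Let $\theta$ be real, let $P$ be an interior point of $\Gamma_0$, and let $\Xi_1,\Xi_2$ be the components of $\Xi(\theta-i\pi)$ at $P$. Conjugation gives $\Xi(-\theta-i\pi)=-\sigma_1\overline{\Xi(\theta-i\pi)}$. The reflection $\tilde K_1$ then expresses $\Xi(\theta+i\pi)$ through these components, and we find

$$t\,k_1=\frac i4\Big[(A_1e^\theta+B_1e^{-\theta})|\Xi_1|^2-(A_1e^{-\theta}+B_1e^\theta)|\Xi_2|^2-2\sinh2\theta\ \mathrm{Re}(\bar\Xi_1\Xi_2)\Big]. \tag{3.14}$$

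Take a ray from $P$ in a direction $\pi/2<\delta<\min(\pi\nu/2,3\pi/2)$. It avoids the corners, and $\Xi(\theta-i\pi)$ is subdominant along it. The ordinary WKB expansion therefore applies. Up to a phase,

$$\begin{pmatrix}\Xi_1\\\Xi_2\end{pmatrix}=(1-e^{-\theta}\mathcal I)\begin{pmatrix}e^{u/2}(1-u_we^{-\theta})\\-e^{-u/2}(1+u_we^{-\theta})\end{pmatrix}+O(e^{-2\theta}), \tag{3.15}$$

where

$$\mathcal I=\int_P^\infty\left(u_w^2\,dw+\sinh^2u\,d\bar w\right). \tag{3.16}$$

The integrand is a closed form by (3.1).

Since $k_1=\frac i4e^{2\theta}\big(1-2iC_1e^{-\theta}+O(e^{-2\theta})\big)$, equations (3.14) and (3.15) give

$$t=1+\left[2iC_1+A_1e^{u(P)}-B_1e^{-u(P)}-2\,\mathrm{Re}\,\mathcal I\right]e^{-\theta}+O(e^{-2\theta}). \tag{3.17}$$

This has the form (F4), including the imaginary part needed for a real energy. We have thus constructed a solution of (F1)–(F4) throughout the region (2.2). Under the assumption of Section 2.2, it is the vacuum, and

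$$\boxed{\ E_{Casimir}=\frac m2\left[\sin\pi a_++\sin\pi a_--1-\frac{A_1e^{u(P)}-B_1e^{-u(P)}}2+\mathrm{Re}\int_P^\infty\left(u_w^2\,dw+\sinh^2u\,d\bar w\right)\right].\ } \tag{3.18}$$

The boundary condition on $\Gamma_0$ makes the right-hand side independent of $P$.

#### 3.4.1 Infrared limit

Take $P$ at the midpoint of $\Gamma_0$ and let $r\to\infty$. By Section 3.2, $u$ tends to the layer with $e^{2c}=(1-B_1)/(1+A_1)$. Dominated convergence gives $\mathcal I\to1-\cosh c$. Therefore

$$A_1e^{u}-B_1e^{-u}-2\,\mathrm{Re}\,\mathcal I\ \to\ 2\sqrt{(1+A_1)(1-B_1)}-2=2C_0 ,$$

and $E_{Casimir}\to0$. In other words, the constant term in the energy of our solution is exactly the known boundary energy, for independent $a_\pm$ and $b_\pm$.

#### 3.4.2 Ultraviolet limit

Here we calculate to leading order as $r\to0$, when the potential terms are negligible on the scale $r$. Put $n=(\nu-1)/2$ and map the upper half $z$-plane to $\Omega$ by

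$$dw=\frac{r}{\mathrm B(n,\frac32)}\,z^{n-1}(z-1)^{1/2}dz ,$$

where $\mathrm B$ is the Euler beta function. The harmonic function with Neumann conditions and the singularities (3.3) is

$$u=2nl\ln|z|-\tfrac12\ln|z-1|+\text{const}.$$

The form $u_w^2dw$ is imaginary on $0<z<1$. We may thus move the contour to $z>1$, taking the finite part at $z=1$:

$$\mathrm{Re}\,\mathcal I=\frac{\mathrm B(n,\frac32)}{4r}\Big[4n^2l^2\,\mathrm B(\tfrac12,n+\tfrac12)-2nl\,\mathrm B(-\tfrac12,n+\tfrac12)+\tfrac14\mathrm B(-\tfrac32,n+\tfrac12)\Big]=-\frac{\pi}{12r}\left[1-\frac{6(\nu-1)\gamma^2}{\pi^2\nu}\right].$$

Hence $E_{Casimir}\simeq-\pi c_{UV}/(24R)$, with $c_{UV}$ given by (2.8).

#### 3.4.3 Free-Fermion point

For $\nu=2$, the shift by $i\pi\nu$ consists of two steps of (3.11). Writing $M$ in the basis $\Psi(\theta+\frac{3\pi i}2),\Psi(\theta+\frac{i\pi}2)$ gives $t^+t^-=\det\big(1-\mathcal M(\theta+\frac{i\pi}2)\big)$. Using (3.13), this becomes

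$$t^+t^-=1+E_1e^{-2r\cosh\theta}+E_2e^{-4r\cosh\theta},$$

$$E_1=2\,\frac{\cos\gamma\,\sinh^2\theta\cosh^2\theta+\sinh^2\theta\prod_\pm\cos\eta_\pm\cosh\vartheta_\pm+\cosh^2\theta\prod_\pm\sin\eta_\pm\sinh\vartheta_\pm}{\prod_\pm(\cosh\theta+\cos\eta_\pm)(\cosh\theta+\cosh\vartheta_\pm)},$$

$$E_2=\prod_\pm\frac{(\cosh\theta-\cos\eta_\pm)(\cosh\theta-\cosh\vartheta_\pm)}{(\cosh\theta+\cos\eta_\pm)(\cosh\theta+\cosh\vartheta_\pm)} .$$

The functions $E_1$ and $E_2$ are the trace and determinant of the product of the two crossed-channel boundary $S$ matrices. So $t^+t^-$ is the function whose logarithm is integrated in the free-Fermion TBA formula [4, 1]. The agreement holds for every volume and for five independent parameters.

#### 3.4.4 The constrained case

The matrix $\tilde K_1(\theta)$ maps the line spanned by $(\zeta e^\theta,1)$ to the line spanned by $(\zeta e^{-\theta},1)$ when $\zeta=-e^{\pm i\pi(a_+-a_-)}$. The matrix $K_2(\tau)$ does the same, with $\tau$ in place of $\theta$, when $\zeta=-ie^{\pm\pi(b_+-b_-)}$. The corner matrix $D$ identifies these two lines exactly when

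$$e^{\pm i\pi(a_+-a_-)-i\nu\omega}=-e^{\pm\pi(b_+-b_-)} .$$

This is the pair of constraints (2.1), including the requirement that $k$ be odd.

In that case a single combination of the components of $\Psi$ solves (3.11) and is mapped to a multiple of itself by both reflections. It plays the role of the Baxter function behind the Bethe Ansatz used in [1]. The constraints of [1] are therefore conditions for the classical monodromy to be triangular.

## 4 Discussion

Formula (3.18) gives the Casimir energy on an open set of all five boundary parameters, whereas the equation of [1] applies in codimension two. The problem that determines it has a unique solution at every coupling and volume. Its identification with the quantum vacuum is subject to the assumption in Section 2.2. Proving that assumption is the main task left open.

The region (2.2) is not the whole parameter space. At $a_++a_-=1$ the layer on $\Gamma_1$ degenerates, and we expect singular solutions to be needed beyond that line. The values $\gamma=0$ and $\gamma=\pi$ require the limits $l\to\mp\frac12$, which we have not analyzed.

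The parameters $b_\pm$ are unrestricted. For $\lambda>1$ and large $|b_\pm|$, the region contains every boundary phase difference $|\chi|<\pi$, with independent boundary scales. The massless limit of (3.1) should therefore give the dependence of the Casimir energy on $\chi$, which [1] singled out as inaccessible under the constraint.

## References

1. C. Ahn and R. I. Nepomechie, Nucl. Phys. B676 (2004) 637, hep-th/0309261.
2. S. Ghoshal and A. B. Zamolodchikov, Int. J. Mod. Phys. A9 (1994) 3841.
3. A. LeClair, G. Mussardo, H. Saleur and S. Skorik, hep-th/9503227.
4. J.-S. Caux, H. Saleur and F. Siano, cond-mat/0306328.
5. C. Ahn, Z. Bajnok, R. I. Nepomechie, L. Palla and G. Takács, hep-th/0501047.
6. J. Cao, W.-L. Yang, K. Shi and Y. Wang, arXiv:1307.2023.
7. Y.-Y. Li, J. Cao, W.-L. Yang, K. Shi and Y. Wang, Nucl. Phys. B884 (2014) 17.
8. R. Murgan, arXiv:0704.2265 and arXiv:1003.3951.
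9. H. Frahm, J. H. Grelik, A. Seel and T. Wirth, arXiv:1009.1081; H. Frahm, A. Klümper, D. Wagner and X. Zhang, *Non-linear integral equations for the XXX spin-1/2 quantum chain with non-diagonal boundary fields* (2025).
10. P. Dorey and R. Tateo, J. Phys. A32 (1999) L419; V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. 102 (2001) 567.
11. S. L. Lukyanov and A. B. Zamolodchikov, JHEP 07 (2010) 008, arXiv:1003.5333.
12. E. K. Sklyanin, Funct. Anal. Appl. 21 (1987) 164; P. Bowcock, E. Corrigan, P. E. Dorey and R. H. Rietdijk, Nucl. Phys. B445 (1995) 469.
13. M. Kilian and G. Smith, arXiv:2003.11501.
14. R. I. Nepomechie, J. Stat. Phys. 111 (2003) 1363; R. Murgan, R. I. Nepomechie and C. Shi, J. Stat. Mech. (2006) P08006.
15. Z. Bajnok, L. Palla and G. Takács, Nucl. Phys. B622 (2002) 565, hep-th/0108157.
16. E. Corrigan, P. E. Dorey and R. H. Rietdijk, Prog. Theor. Phys. Suppl. 118 (1995) 143.
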